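# Every continuum is a subdifferential of one differentiable function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniilidis, Deville and Tapia-García constructed a differentiable locally Lipschitz function on $\mathbb R^N$ whose limiting subdifferential takes as a value every continuum with nonempty interior. They asked whether a Clarke exhaustive Lipschitz function exists for $N\ge2$. We remove the interior condition and answer their question affirmatively. For a single differentiable function $f$, every pair $(a,K)$, with $K$ a continuum and $a\in K$, occurs as $(\nabla f(x),\partial_Lf(x))$ on a set of Hausdorff dimension $N$. The existence result extends to vector-valued maps and to all separable Banach spaces. It follows from an interpolation theorem, which also characterizes the compact subsets of $\mathbb R^N$ on which the Clarke subdifferential of a differentiable function can be freely prescribed: they are the purely unrectifiable ones.

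## 1. Introduction

### Previous results

For a differentiable $f:\mathbb R^N\to\mathbb R$, the limiting subdifferential $\partial_Lf(x)$ is the set of limits of $\nabla f(x_n)$ with $x_n\to x$. If $f$ is locally Lipschitz, its convex hull is the Clarke subdifferential $\partial f(x)$. A function with Lipschitz constant $1$ is *Clarke exhaustive* if every nonempty compact convex subset of the closed unit ball is a value of $\partial f$.

To my knowledge, the best previous results on the range of these maps are those of Daniilidis, Deville and Tapia-García [7]:

* On $\mathbb R$ there is a differentiable Clarke exhaustive function.
* On $\mathbb R^N$ there is a differentiable $1$-Lipschitz function for which every convex body in the unit ball is a value of $\partial f$.
* On $\mathbb R^N$ there is a differentiable locally Lipschitz function for which every compact connected set **with nonempty interior** is a value of $\partial_Lf$.

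The existence of a Clarke exhaustive function for $N\ge2$, even a nondifferentiable one, is left open in [7, §3.2]. The method there needs a countable set of slopes that meets every set to be realized, so it cannot give all continua.

Bartl and Fabian [2], and Bartl, Fabian and Kolář [3], realized one given compact convex, respectively compact connected, set of matrices as the Clarke, respectively Bouligand, Jacobian of a Lipschitz map at one point. Their map depends on the set. On the line, Petruska and Laczkovich [11] proved that the restriction of a Baire one function to a null set extends to a derivative.

### Notation

Throughout, $X\neq\{0\}$ is a separable real Banach space and $\mathbb R^M$ carries the maximum norm. Let $E=L(X,\mathbb R^M)=(X^*)^M$, with the operator norm. Fix a dense sequence $(e_i)_{i\ge1}$ in the unit ball of $X$ and put
$$|a|_w=\sum_i2^{-i}|ae_i|\le\|a\|\qquad(a\in E).$$
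This norm induces the weak\* topology on bounded sets. We write $d_w$ for the associated distance.

A *continuum* in $E$ is a nonempty weak\* compact, weak\* connected set. A set $C\subset E$ is *admissible* if it is convex, weak\* compact and contains a norm ball centred at $0$. For compact $F\subset X$, a map $\Phi:F\rightrightarrows C$ is *upper semicontinuous* (usc) if its graph is closed in $F\times(C,w^*)$.

For an everywhere Gâteaux differentiable $f:X\to\mathbb R^M$, put
$$\partial_Lf(x)=\{w^*\text{-}\lim Df(x_n):\ x_n\to x\},$$
where $x_n=x$ is allowed. If $f$ is locally Lipschitz, the weak\* closed convex hull of $\partial_Lf(x)$ is Clarke's $\partial f(x)$ in both classical cases [5]. For $X=\mathbb R^N$ this is the definition of the generalized Jacobian. For $M=1$ it holds because the mean value theorem gives $f^\circ(x;v)=\max\{av:a\in\partial_Lf(x)\}$.

We call a map *smooth* on an open set if it is there:

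* of class $C^\infty$, when $\dim X<\infty$;
* of class $C^1$, when $\dim X=\infty$ and $X^*$ is separable;
* locally Lipschitz and Gâteaux differentiable, when $X^*$ is not separable.

### New results

**Theorem A.** *Let $C\subset E$ be admissible, let $U\subset X$ be nonempty and open, and let $\varepsilon>0$. There is a Lipschitz, Gâteaux differentiable map $f:X\to\mathbb R^M$, smooth outside a Cantor set, with*
$$\operatorname{supp}f\subset U,\qquad\|f\|_\infty\le\varepsilon,\qquad Df(X)\subset C,\tag{1}$$
*such that for every continuum $K\subset C$ and every $a\in K$ the set*
$$Z(a,K)=\{x:\ Df(x)=a,\ \partial_Lf(x)=K\}$$
*is nonempty. If $X^*$ is separable, $f$ is everywhere Fréchet differentiable. If $X=\mathbb R^N$, every $Z(a,K)$ has Hausdorff dimension $N$.*

Dimension $N$ cannot be improved to positive measure, because all but countably many of the disjoint measurable sets $\{Df=a\}$ are null.

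The following corollary answers the question of [7], in every dimension and for every norm.

**Corollary B.** *Every separable Banach space $X$ carries a Gâteaux differentiable $1$-Lipschitz real function $f$ with bounded support such that:*

* *the values of $\partial_Lf$ are exactly the continua in the dual unit ball;*
* *the values of $\partial f$ are exactly the nonempty weak\* compact convex subsets of that ball.*

*A Fréchet differentiable such function exists if and only if $X^*$ is separable.*

Theorem A comes from an interpolation theorem. A set $F\subset X$ is *purely unrectifiable* if $\mathcal H^1(F\cap\gamma(I))=0$ for every Lipschitz curve $\gamma:I\to X$. A map $p:F\to E$ is *Baire one* if it is a pointwise norm limit of a sequence of norm continuous maps. It is *weak\* Baire one* if the same holds with $|\cdot|_w$ in place of the norm.

**Theorem C.** *Let $F\subset X$ be nonempty, compact and purely unrectifiable. Let $U\supset F$ be open, $C$ admissible and $\varepsilon>0$. Let $\Psi,\Phi:F\rightrightarrows C$ be usc and let $p$ be weak\* Baire one. Suppose that for every $x\in F$*
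$$p(x)\in\Psi(x)\subset\Phi(x),\qquad\Psi(x)\text{ is convex},\qquad\Phi(x)\text{ is a continuum}.$$
*Then there is a Lipschitz, Gâteaux differentiable $f:X\to\mathbb R^M$, smooth off $F$ and satisfying (1), such that*
$$Df=p\quad\text{and}\quad\partial_Lf=\Phi\quad\text{on }F.$$
*If $p$ is Baire one, $f$ can be taken Fréchet differentiable at every point of $F$.*

The main cases are $\Psi=\{p\}$ with $p$ continuous, and $\Psi=\Phi$. The second case leads to a characterization.

**Theorem D.** *For a nonempty compact set $F\subset\mathbb R^N$, the following are equivalent.*

1. *$F$ is purely unrectifiable.*
2. *For every $\Phi:F\rightrightarrows\mathbb R^N$ with compact graph and nonempty convex values, and every Baire one selection $p$ of $\Phi$, some differentiable Lipschitz $f:\mathbb R^N\to\mathbb R$ satisfies $\nabla f=p$ and $\partial f=\Phi$ on $F$.*
3. *Every such $\Phi$ is the restriction to $F$ of the Clarke subdifferential of a differentiable locally Lipschitz function.*

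The conditions on $(p,\Phi)$ in statement 2 are necessary: gradients are Baire one, $\nabla f\in\partial f$, and $\partial f$ is locally bounded with closed graph. Thus, on a compact purely unrectifiable set, the traces of $(\nabla f,\partial f)$ are completely described.

Finally, we drop the Lipschitz bound. Let $\widehat{\mathbb R}^N$ be the one-point compactification of $\mathbb R^N$ if $N\ge2$, and $[-\infty,\infty]$ if $N=1$.

**Theorem E.**

*(a) There is a locally Lipschitz, Gâteaux differentiable $f:X\to\mathbb R$ for which $(Df,\partial_Lf)$ takes every value $(a,K)$ with $K\subset X^*$ a continuum and $a\in K$. It is Fréchet differentiable if $X^*$ is separable. If $X=\mathbb R^N$, each value is taken on a set of dimension $N$. No other pair occurs for any locally Lipschitz, Gâteaux differentiable real function.*

*(b) There is a compactly supported differentiable $f:\mathbb R^N\to\mathbb R$ for which $(\nabla f,\partial_Lf)$ takes every value $(a,K\cap\mathbb R^N)$ with $K\subset\widehat{\mathbb R}^N$ compact and connected and $a\in K\cap\mathbb R^N$. No other pair occurs for any differentiable real function on $\mathbb R^N$.*

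### Method

We keep from [7] the idea of coding a hyperspace on a Cantor set and placing small perturbations near that set. The new ingredient is to change the derivative on the coding set itself, by infinitely many corrections, the $k$-th of which has Lipschitz constant $O(1/k)$. Since $\sum1/k=\infty$, the derivative can follow any prescribed polygonal path. Since $1/k\to0$, the errors disappear in the limit.

The individual corrections use the flatness of Lipschitz functions on purely unrectifiable sets. In metric spaces this idea is due to Bate [4] and to Aliaga, Gartland, Petitjean and Procházka [1]. For related Euclidean correction lemmas see [6, §4]. We prove the version we need.

## 2. Correcting a derivative on a purely unrectifiable set

Call a function on $X$ *cylindrical* if it has the form $G\circ T$, with $T:X\to\mathbb R^n$ bounded linear and $G\in C^\infty(\mathbb R^n)$. For $s>0$, fix a $1$-Lipschitz $\tau_s\in C^\infty(\mathbb R)$ with $\tau_s(t)=t$ for $|t|\le s$ and $|\tau_s|\le2s$.

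**Lemma 1.** *Let $S\subset X$ be nonempty and compact.*

*(a) For $\delta>0$ there are finitely many cylindrical Lipschitz functions $\psi_i\ge0$ such that $\sum\psi_i\le1$ on $X$, $\sum\psi_i=1$ near $S$, and each piece $S_i=S\cap\operatorname{supp}\psi_i$ is nonempty with diameter at most $\delta$.*

*(b) Every $L$-Lipschitz $u:S\to\mathbb R$ is a uniform limit on $S$ of cylindrical functions that are $L$-Lipschitz on $X$.*

*(c) For every open $U\supset S$ there is a smooth Lipschitz $\chi:X\to[0,1]$ with $\chi=1$ near $S$ and $\operatorname{supp}\chi\subset U$.*

*Proof.* (a) The set $\{(x,y)\in S^2:\|x-y\|\ge\delta\}$ is compact. Hence there are a bounded linear $T:X\to\mathbb R^n$ and $\kappa>0$ with $|Tx-Ty|>\kappa$ on this set. Take a finite $C^\infty$ partition of unity near $T(S)$, with sum at most $1$ everywhere and supports of diameter at most $\kappa$. Compose it with $T$ and discard the functions whose supports miss $S$.

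(b) Let $Z$ be a finite $\eta$-net of $S$. For $z,z'\in Z$ choose a norm-one functional $\ell_{z,z'}$ with $\ell_{z,z'}(z'-z)=\|z'-z\|$. The function
$$w(x)=\min_{z\in Z}\max_{z'\in Z}\big(u(z)+L\,\ell_{z,z'}(x-z)\big)$$
is $L$-Lipschitz and equals $u$ on $Z$. So $|w-u|\le2L\eta$ on $S$. Moreover, $w$ factors through a finite-dimensional quotient of $X$. Mollifying in that quotient averages translates of $w$, and so preserves the Lipschitz bound.

(c) The space $X$ has an equivalent norm $\nu$ that is smooth off $0$. Indeed, every separable space has an equivalent Gâteaux differentiable norm, and a $C^1$ one if its dual is separable [8, Theorem II.3.1]. In finite dimensions take a Euclidean norm. Let $\theta:\mathbb R\to[0,1]$ be $C^\infty$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $r$, cover $S$ by finitely many open $\nu$-balls of radius $r$ with centres $z_i\in S$. Put $\chi(x)=1-\prod_i\big(1-\theta(\nu(x-z_i)/r)\big)$. ∎

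**Lemma 2.** *Let $S\subset X$ be nonempty, compact and purely unrectifiable. Let $\ell\in X^*$ with $\|\ell\|\le1$, and let $0<\varepsilon<1$. There is a cylindrical $\omega$ with*
$$|\omega|\le4\varepsilon\ \text{ and }\ \|D\omega\|\le5\ \text{ on }X,\qquad\|D\omega-\ell\|\le2\varepsilon\ \text{ on }S.$$

*Proof.* For $\delta>0$, put $c_\delta(x,y)=\varepsilon\|x-y\|$ if $\|x-y\|\le\delta$, and $c_\delta(x,y)=\|x-y\|$ otherwise. For $x\in S$ define
$$u_\delta(x)=\inf\Big\{\ell(z_0)+\sum_{i=1}^nc_\delta(z_{i-1},z_i):\ n\ge0,\ z_0,\dots,z_n\in S,\ z_n=x\Big\}.$$
Then $\min_S\ell\le u_\delta\le\ell$ and $|u_\delta(x)-u_\delta(y)|\le c_\delta(x,y)$.

We claim that $u_\delta\ge\ell-\varepsilon$ on $S$ for some $\delta$. Suppose not. Then for each $j$ there is a chain whose cost $s_j=\sum_i c_{1/j}(z_{i-1},z_i)$ satisfies
$$s_j<\ell(z_n-z_0)-\varepsilon.$$
The polygon through this chain has length at most $s_j/\varepsilon\le\lambda:=\operatorname{diam}S/\varepsilon$. Parametrize it by arc length and extend it by a constant, obtaining a $1$-Lipschitz curve $\gamma_j$ on $[0,\lambda]$. These curves lie in the compact set $\overline{\operatorname{conv}}\,S$. After passing to a subsequence, they converge uniformly to a $1$-Lipschitz curve $\gamma$.

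Let $J=\gamma^{-1}(S)$. Pure unrectifiability implies that $\ell(\gamma(J))$ is a null set. By the one-dimensional area formula, $(\ell\circ\gamma)'=0$ almost everywhere on $J$. Hence
$$\ell(\gamma(\lambda)-\gamma(0))\le|[0,\lambda]\setminus J|.$$
If $t\notin J$, then $\operatorname{dist}(\gamma_j(t),S)>1/j$ for large $j$. So at time $t$ the curve $\gamma_j$ is traversing an edge longer than $1/j$. Such edges have total length at most $s_j$. Fatou's lemma gives
$$|[0,\lambda]\setminus J|\le\liminf s_j\le\ell(\gamma(\lambda)-\gamma(0))-\varepsilon.$$
This contradiction proves the claim.

Fix such a $\delta$, let $u=u_\delta$, and take $\psi_i,S_i$ ($i\ge1$) from Lemma 1(a). Then $u$ is $1$-Lipschitz on $S$ and $\varepsilon$-Lipschitz on each $S_i$. Choose $0<\sigma\le\varepsilon$ with $4\sigma\sum_i\operatorname{Lip}\psi_i\le\varepsilon$. Lemma 1(b) gives a $1$-Lipschitz cylindrical $v_0$ with $|v_0-u|\le\sigma$ on $S$. It also gives $\varepsilon$-Lipschitz cylindrical $v_i$ with $|v_i-u|\le\sigma$ on $S_i$. Put
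$$v=v_0+\sum_{i\ge1}\psi_i\,\tau_{2\sigma}(v_i-v_0).$$
The terms of $Dv$ that contain some $D\psi_i$ have total norm at most $\varepsilon$. Thus $\|Dv\|\le1+2+\varepsilon\le4$ on $X$.

On $S$ the truncations are inactive wherever $\psi_i\ne0$. There $v=\sum\psi_iv_i$, and the remaining terms of $Dv$ add up to $\sum\psi_iDv_i$. Hence $|v-\ell|\le2\varepsilon$ and $\|Dv\|\le2\varepsilon$ on $S$. The function $\omega=\tau_{2\varepsilon}(\ell-v)$ has the required properties. ∎

**Lemma 3.** *Let $S$ be as in Lemma 2, let $U\supset S$ be open, and let $s,\eta>0$. Let $q:S\to E$ be norm continuous with $\|q\|\le s$. There is a smooth $h:X\to\mathbb R^M$, of class $C^\infty$ near $S$, with*
$$\operatorname{supp}h\subset U,\qquad\|h\|_\infty\le\eta,\qquad\|Dh\|\le6s\ \text{ on }X,\qquad\|Dh-q\|\le\eta\ \text{ on }S.$$

*Proof.* Working coordinatewise and scaling, we may assume $M=1$ and $s=1$. Choose $\psi_i$ as in Lemma 1(a) so that $q$ oscillates by at most $\eta/2$ on each $S_i$. Pick $z_i\in S_i$. Take $\chi$ from Lemma 1(c) and put $\Lambda=\sum_i\operatorname{Lip}(\chi\psi_i)$.

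Let $\omega_i$ be given by Lemma 2 for $S$ and $\ell=q(z_i)$, and set $h=\sum_i\chi\psi_i\omega_i$. On $X$ we have $|h|\le4\varepsilon$ and $\|Dh\|\le5+4\varepsilon\Lambda$. On $S$ we have $\|Dh-q\|\le\eta/2+2\varepsilon+4\varepsilon\Lambda$. Since $\Lambda$ does not depend on $\varepsilon$, it suffices to take $\varepsilon$ small. ∎

## 3. From slowly varying fields to differentiable maps

**Proposition 4.** *Let $m\ge1$. Let $F_m\supset F_{m+1}\supset\cdots$ be nonempty compact purely unrectifiable subsets of $X$, with each $F_k\setminus F_{k+1}$ finite, and put $F=\bigcap_kF_k$. Let $P_k:F_k\to E$ be norm continuous, with*
$$P_m=0,\qquad\|P_{k+1}-P_k\|\le2/k\ \text{ on }F_{k+1}.$$
*Suppose that $P_k(x)\to p(x)$ weak\* for every $x\in F$. Let $U\supset F_m$ be open and $\varepsilon>0$.*

*Then there is a continuous, Gâteaux differentiable $f:X\to\mathbb R^M$, smooth off $F$, with $\operatorname{supp}f\subset U$ and $\|f\|_\infty\le\varepsilon$, that has the following properties.*

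*(a) $Df=p$ on $F$. Moreover, $f$ is Fréchet differentiable at each $x\in F$ where $P_k(x)\to p(x)$ in norm.*

*(b) For each $y\notin F$, either $Df(y)=0$, or*
$$\|Df(y)-P_k(z)\|\le19/k\tag{2}$$
*for some $k\ge m$ and $z\in F_k$. If $y_n\notin F$ and $y_n\to x\in F$, then for large $n$ the point $y_n$ satisfies (2) with $k=k_n\to\infty$ and $z=z_n\to x$.*

*(c) If $y\in F_k\setminus F_{k+1}$, then (2) holds with this $k$ and with $z=y$.*

*Proof.* We construct smooth maps $f_k$, of class $C^\infty$ near $F_k$, and strictly decreasing radii $0<r_k\le1/k$, such that
$$\|Df_k(y)-P_k(z)\|\le1/k\qquad\text{whenever }z\in F_k,\ \|y-z\|<r_k.\tag{3}$$
Write $V_k=\{y:\operatorname{dist}(y,F_k)<r_k\}$. Start with $f_m=0$ and with $r_m\le\min(\varepsilon,1/m)$ so small that $\overline{V_m}\subset U$.

Given $f_k$ and $r_k$, the field $q=P_{k+1}-Df_k$ is norm continuous on $F_{k+1}$, with $\|q\|\le3/k$. Lemma 3 gives $h_k$ with
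$$\operatorname{supp}h_k\subset V_k,\qquad\|h_k\|_\infty\le2^{-k}r_k,\qquad\|Dh_k\|\le18/k,\tag{4}$$
such that $f_{k+1}=f_k+h_k$ satisfies $\|Df_{k+1}-P_{k+1}\|\le1/(2k+2)$ on $F_{k+1}$. The derivative $Df_{k+1}$ is norm continuous near the compact set $F_{k+1}$. So (3) holds at stage $k+1$ once $r_{k+1}$ is small enough. We also take $r_{k+1}$ so small that $V_{k+1}$ misses the finite set $F_k\setminus F_{k+1}$.

Put $f=\sum_{k\ge m}h_k$. The series converges uniformly, $\|f\|_\infty\le\varepsilon$, and $\operatorname{supp}f\subset\overline{V_m}$. Each $y\notin F$ has a neighbourhood that misses $V_k$ for all large $k$. So the series is locally finite off $F$, and $f$ is smooth there.

If $y\notin V_m$, then $Df(y)=0$. Every other $y\notin F$ lies in exactly one set $V_k\setminus V_{k+1}$, and then
$$Df(y)=Df_k(y)+Dh_k(y).$$
By (3) and (4), inequality (2) holds for every $z\in F_k$ with $\|y-z\|<r_k$. Each $V_k$ is a neighbourhood of $F$, and $r_k\to0$, so (b) follows. Since $F_k\setminus F_{k+1}\subset V_k\setminus V_{k+1}$, (c) follows too.

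For (a), let $x\in F$ and $r_{k+1}\le\|v\|<r_k$. Write $f=f_k+h_k+(f-f_{k+1})$. Apply the mean value inequality to the first two terms, using (3) and (4). For the third, use $\|f-f_{k+1}\|_\infty\le2^{-k}r_{k+1}$. This gives
$$|f(x+v)-f(x)-P_k(x)v|\le\big(19/k+2^{1-k}\big)\|v\|.$$
As $v\to0$ we have $k\to\infty$. Weak\* convergence of $P_k(x)$ therefore gives the Gâteaux derivative $p(x)$, and norm convergence gives the Fréchet derivative. ∎

## 4. Proof of Theorem C

Choose $\kappa,R>0$ with $\overline B(0,\kappa)\subset C\subset\overline B(0,R)$, and an integer $m\ge\max\{R^2,(19/\kappa)^2\}$. We use the following consequence of $\sum1/k=\infty$.

> (∗) A finite polygonal path in a normed space can be traversed in finitely many steps, starting at any integer time $\ge1$, so that the step from time $k$ to time $k+1$ has length at most $1/k$.

### Step 1. Fields on $F$ that converge to $p$

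Let $|\cdot|_\circ$ denote $\|\cdot\|$ if $p$ is Baire one, and $|\cdot|_w$ otherwise. Take $|\cdot|_\circ$-continuous maps $q_n$ converging pointwise to $p$ in $|\cdot|_\circ$.

For each $n\ge1$, apply Lemma 1(a) to $F$. We obtain functions $\psi_{n,i}$ with pieces $S_{n,i}$ of diameter at most $1/n$, on each of which $q_n$ oscillates by at most $1/n$. Choose $z_{n,i}\in S_{n,i}$ at which $|p-q_n|_\circ$ is within $1/n$ of its infimum over $S_{n,i}$. For $x\in S_{n,i}$, the triangle inequality gives
$$|p(z_{n,i})-p(x)|_\circ\le2|p(x)-q_n(x)|_\circ+2/n.\tag{5}$$

Define norm continuous maps $F\to C$ by
$$Q_0=0,\qquad Q_n=\sum_i\psi_{n,i}\,p(z_{n,i})\quad(n\ge1).$$
Define $Q_t$ for real $t\ge0$ by linear interpolation. Apply (∗) successively to the segments $[Q_n,Q_{n+1}]$, with the supremum norm. We get times $0=t_m\le t_{m+1}\le\cdots$ tending to infinity such that the maps $A_k=Q_{t_k}$ satisfy $\|A_{k+1}-A_k\|\le1/k$ on $F$. By (5),
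$$|A_k(x)-p(x)|_\circ\to0\qquad(x\in F).\tag{6}$$

Fix $x\in F$ and $\eta>0$. The set $\{a:d_w(a,\Psi(x))<\eta\}$ is convex. By upper semicontinuity of $\Psi$, it contains $p(z)$ for all $z\in F$ near $x$. It therefore contains $Q_t(x')$ for all large $t$ and all $x'\in F$ near $x$. Since $\Psi\subset\Phi$, we obtain
$$z_n\in F,\quad z_n\to x,\quad k_n\to\infty\quad\Longrightarrow\quad d_w\big(A_{k_n}(z_n),\Phi(x)\big)\to0.\tag{7}$$

### Step 2. Auxiliary points that fill out $\Phi$

The graph of $\Phi$ is compact and metrizable. Choose in it a sequence $(x_j,b_j)$ every tail of which is dense. Since $F$ contains no segment, it has empty interior. So we can choose distinct points $y_j\in U\setminus F$ with $\|y_j-x_j\|<1/j$. Put
$$W_j=\{a\in C:\ d_w(a,\Phi(x_j))<1/j\}.$$

Any two points of $W_j$ are joined by a polygonal path in $W_j$. Indeed, $W_j$ is the union of the convex, relatively weak\* open sets $\{a\in C:|a-b|_w<1/j\}$ over $b\in\Phi(x_j)$. Since $\Phi(x_j)$ is connected, any two of these sets are linked by a finite chain in which consecutive members intersect.

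By (6) there is an integer $\alpha_j\ge m+j$ with $A_{\alpha_j}(x_j)\in W_j$. Define
$$A_k(y_j)=A_k(x_j)\qquad(m\le k\le\alpha_j).$$
By (∗), continue this finite sequence inside $W_j$, with $\|A_{k+1}(y_j)-A_k(y_j)\|\le1/k$, up to a time $\beta_j\ge\alpha_j$ at which
$$A_{\beta_j}(y_j)=b_j.$$

For $k\ge m$ put $F_k=F\cup\{y_j:\beta_j\ge k\}$. Since $\|y_j-x_j\|\to0$, these sets are compact and the points $y_j$ are isolated in them. They are purely unrectifiable, lie in $U$, and decrease to $F$. Each $F_k\setminus F_{k+1}$ is finite, because $\beta_j\to\infty$.

The map $A_k:F_k\to C$ is norm continuous, because $A_k(y_j)=A_k(x_j)$ for all but finitely many $j$. Also $A_m=0$, and $\|A_{k+1}-A_k\|\le1/k$ on $F_{k+1}$.

Property (7) extends as follows:
$$z_n\in F_{k_n},\quad z_n\to x\in F,\quad k_n\to\infty\quad\Longrightarrow\quad d_w\big(A_{k_n}(z_n),\Phi(x)\big)\to0.\tag{8}$$
By (7), it suffices to consider $z_n=y_{j_n}$. Then $\beta_{j_n}\ge k_n$, so $j_n\to\infty$ and $x_{j_n}\to x$. For each $n$, the value $A_{k_n}(z_n)$ either equals $A_{k_n}(x_{j_n})$ or lies in $W_{j_n}$. In the first case we use (7), and in the second the upper semicontinuity of $\Phi$.

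### Step 3. The map

Put $P_k=(1-k^{-1/2})A_k$. On $F_{k+1}$,
$$\|P_{k+1}-P_k\|\le1/k+Rk^{-3/2}\le2/k.$$
Since $\|P_k-A_k\|\le Rk^{-1/2}$, both (6) and (8) hold with $P_k$ in place of $A_k$.

Let $f$ be given by Proposition 4. It has the required differentiability, support and uniform bound, and $Df=p$ on $F$. For $k\ge m$ we have $19/k\le\kappa k^{-1/2}$, so convexity gives
$$(1-k^{-1/2})C+\overline B(0,19/k)\subset C.$$
By Proposition 4(a) and (b), $Df(X)\subset C$. The mean value inequality on lines shows that $f$ is Lipschitz.

Fix $x\in F$, and suppose that $w_n\to x$ and $Df(w_n)\to a$ weak\*. If infinitely many $w_n$ lie in $F$, then $a\in\Phi(x)$, because $p(w_n)\in\Phi(w_n)$ and the graph of $\Phi$ is closed. Otherwise $a\in\Phi(x)$ by Proposition 4(b) and (8). Thus $\partial_Lf(x)\subset\Phi(x)$.

Conversely, let $b\in\Phi(x)$. Choose $j_n\to\infty$ with $x_{j_n}\to x$ and $b_{j_n}\to b$ weak\*. Then $y_{j_n}\to x$. Proposition 4(c) gives
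$$\|Df(y_j)-b_j\|\le19/\beta_j+R\beta_j^{-1/2}\to0.$$
Hence $b\in\partial_Lf(x)$. ∎

## 5. Proof of Theorem A

**The coding set.** Let $\Delta$ be the set of sums $\sum_{n\ge1}t_n2^{-n}$, where $t_n\in\{0,1\}$ and $t_n=0$ whenever $n$ is an even square. No such digit sequence ends in ones. So the digits are uniquely determined continuous functions on $\Delta$, and $\Delta$ is a Cantor set. It is null, because infinitely many digits are fixed.

If $X=\mathbb R^N$, put $F=\Delta^N$. Each coordinate of a Lipschitz curve $\gamma$ maps $\gamma^{-1}(F)$ into a null set. Hence $\gamma'=0$ almost everywhere on $\gamma^{-1}(F)$, and $F$ is purely unrectifiable. If $\dim X=\infty$, let $F$ be a copy of $\Delta$ in a line of $X$. Then $\mathcal H^1(F)=0$.

Let $\pi:F\to\{0,1\}^{\mathbb N}$ record the digits of the first coordinate at the odd squares. This map is continuous and onto.

For $X=\mathbb R^N$, each fibre of $\pi$ has Hausdorff dimension $N$. To see this, put a probability measure on the fibre by choosing all unconstrained digits independently and uniformly. Every half-open dyadic cube of side $2^{-n}$ has measure at most $2^{-N(n-\sqrt n)}$. The mass distribution principle gives dimension at least $s$ for every $s<N$.

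After a dilation and a translation, we may assume $F\subset U$.

**The data.** Give $C$ the metric $d_w$, and give its nonempty compact subsets the Hausdorff metric. A Hausdorff limit of continua is a continuum. Hence
$$\mathcal P=\{(a,K):\ K\subset C\text{ a continuum},\ a\in K\}$$
is a compact metric space. Every nonempty compact metric space is a continuous image of $\{0,1\}^{\mathbb N}$ [9, Theorem 4.18]. Compose such a surjection with $\pi$ to get a continuous surjection
$$F\to\mathcal P,\qquad x\mapsto(p(x),\Phi(x)).$$
Apply Theorem C with $\Psi(x)=\{p(x)\}$. For the resulting map, each $Z(a,K)$ contains a fibre of $\pi$.

**Fréchet differentiability.** Suppose that $X^*$ is separable. Smooth maps are then $C^1$, so it remains to check that the weak\* continuous map $p$ is Baire one in norm. We use the idea behind the Kadec–Klee renorming.

Let $(c_l)$ be norm dense in $C$. The function $\varphi(a)=\sum_l2^{-l}\|a-c_l\|$ is weak\* lower semicontinuous on $C$, and so is each of its terms. Suppose that $a_n\to a$ weak\* in $C$ and $\varphi(a_n)\le\varphi(a)$. Fatou's lemma, applied to all terms except the $l$-th, gives $\limsup_n\|a_n-c_l\|\le\|a-c_l\|$. Thus $\limsup_n\|a_n-a\|\le2\|a-c_l\|$ for every $l$, and $a_n\to a$ in norm.

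Take partitions $\psi_{n,i}$ for $F$ whose pieces $S_{n,i}$ have diameter at most $1/n$. Let $z_{n,i}$ minimize $\varphi\circ p$ on the compact set $S_{n,i}$. If $x\in S_{n,i_n}$ for all $n$, the previous paragraph shows that $p(z_{n,i_n})\to p(x)$ in norm. Hence the norm continuous maps $\sum_i\psi_{n,i}\,p(z_{n,i})$ converge pointwise in norm to $p$. ∎

## 6. Necessity and the remaining proofs

We use Malý's theorem [10]: if $g:\mathbb R^N\to\mathbb R$ is differentiable, then $\nabla g(B)$ is connected for every convex body $B$. By taking increasing unions, the same holds for open convex sets $B$. The next lemma collects two standard facts.

**Lemma 5.** *Let $g:X\to\mathbb R$.*

*(a) If $g$ is locally Lipschitz and Gâteaux differentiable, then $\partial_Lg(x)$ is a continuum containing $Dg(x)$.*

*(b) If $g$ is Lipschitz and Fréchet differentiable, then $Dg(X)$ is norm separable.*

*Proof.* (a) Let $B$ be an open ball on which $g$ is Lipschitz, and let $V\subset X$ be a finite-dimensional subspace. Given $y,y'\in B$, put $H=y+V+\mathbb R(y'-y)$. The restriction of $g$ to $H$ is locally Lipschitz and Gâteaux differentiable, hence Fréchet differentiable. By Malý's theorem, $\{Dg(z)|_V:z\in B\cap H\}$ is connected. Since $y,y'$ are arbitrary, $\{Dg(z)|_V:z\in B\}$ is connected.

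Two disjoint weak\* compact sets have disjoint images under restriction to some finite-dimensional $V$. It follows that the weak\* closure of $Dg(B)$ is a continuum. By weak\* metrizability of bounded sets, $\partial_Lg(x)$ is the decreasing intersection of these continua over small balls centred at $x$. It is therefore a continuum, and it contains $Dg(x)$.

(b) Fix $\eta>0$. The sets
$$X_n=\{x:\ |g(x+v)-g(x)-Dg(x)v|\le\eta\|v\|\text{ whenever }\|v\|\le1/n\}$$
cover $X$. For $x,x'\in X_n$, testing with $\|v\|=1/n$ gives
$$\|Dg(x)-Dg(x')\|\le2\eta+2n\operatorname{Lip}(g)\|x-x'\|.$$
Each $X_n$ is separable, so countably many balls of radius $3\eta$ cover $Dg(X)$. ∎

**Proof of Corollary B.** Apply Theorem A with $M=1$, $U$ bounded and $C$ the dual unit ball. Together with Lemma 5(a), this identifies the values of $\partial_Lf$. Convex sets are connected, so taking closed convex hulls identifies the values of $\partial f$. If $X^*$ is separable, $f$ is Fréchet differentiable.

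Conversely, for any function as in the corollary, every singleton in $C$ is a value of $\partial f$. Hence $Df(X)=C$. If $f$ is Fréchet differentiable, Lemma 5(b) shows that $X^*$ is separable. ∎

**Proof of Theorem D.** We use the Euclidean norm.

$1\Rightarrow2$. Apply Theorem C with $\Psi=\Phi$ and $C$ a large ball.

$2\Rightarrow3$. We need one Baire one selection. Let $p(x)$ be the unique point of least norm in $\Phi(x)$. Take partitions $\psi_{n,i}$ for $F$ with pieces $S_{n,i}$ of diameter at most $1/n$. Let $a_{n,i}$ have least norm in the compact set $\bigcup_{z\in S_{n,i}}\Phi(z)$. If $x\in S_{n,i_n}$ for all $n$, every cluster point of the bounded sequence $(a_{n,i_n})$ lies in $\Phi(x)$ and has norm at most $|p(x)|$. It therefore equals $p(x)$. Thus $\sum_i\psi_{n,i}a_{n,i}\to p$ pointwise.

$3\Rightarrow1$. Suppose that $\mathcal H^1(F\cap\gamma(I))>0$ for a Lipschitz curve $\gamma$, and let $J=\gamma^{-1}(F)$. Then $\int_J|\gamma'|>0$. So $J$ has a density point $t_0$ at which $e=\gamma'(t_0)$ exists and is nonzero. Put
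$$g(x)=|\langle e,x-\gamma(t_0)\rangle|,\qquad\Phi=\partial g|_F.$$
Suppose that $f$ is differentiable and locally Lipschitz, with $\partial f=\Phi$ on $F$.

For $t\neq t_0$ near $t_0$ we have $g(\gamma(t))>0$. If also $t\in J$, then $\nabla f(\gamma(t))=\nabla g(\gamma(t))$. So near $t_0$ the Lipschitz function $(f-g)\circ\gamma$ has derivative zero almost everywhere on $J$. Since $t_0$ is a density point of $J$, this function has derivative zero at $t_0$. As $f\circ\gamma$ is differentiable at $t_0$, so is $g\circ\gamma$. But
$$g(\gamma(t))=|e|^2|t-t_0|+o(|t-t_0|),$$
a contradiction. ∎

**Proof of Theorem E.** Fix a unit vector $e$.

(a) Apply Theorem A with $C=\overline B(0,n)\subset X^*$ and $U=B(3ne,1)$, for each $n\ge1$. The sum of the resulting functions is locally finite and has the required properties. Necessity is Lemma 5(a).

(b) Let $g$ be differentiable. By Malý's theorem, the closures of the sets $\nabla g(B(x,r))$ in $\widehat{\mathbb R}^N$ are compact and connected. So is their intersection $K$ over $r>0$, and $\nabla g(x)\in\partial_Lg(x)=K\cap\mathbb R^N$. This proves necessity.

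For the construction, give $\widehat{\mathbb R}^N$ the chordal metric $\rho$ if $N\ge2$, and the metric $\rho(a,b)=|\arctan a-\arctan b|$ if $N=1$. Open $\rho$-balls are connected, and $\rho(a,b)\le2|a-b|$ on $\mathbb R^N$.

Fix $n\ge1$. The pairs $(a,K)$ with $K\subset\widehat{\mathbb R}^N$ compact and connected, $a\in K$ and $|a|\le n$ form a compact metric space. As in Section 5, take a continuous surjection $(p,\Phi)$ onto this space from a purely unrectifiable Cantor set
$$F\subset U_n:=B(2^{-n}e,2^{-n-2}).$$

Carry out Step 1 of Section 4 with $m=1$, $C=\overline B(0,n)$ and $\Psi=\{p\}$. This gives (6), and (7) with $\rho$ in place of $d_w$. In Step 2, choose $(x_j,b_j)$ with every tail dense in $\operatorname{graph}\Phi\cap(F\times\mathbb R^N)$, and use
$$W_j=\{a\in\mathbb R^N:\ \rho(a,\Phi(x_j))<1/j\}.$$
The $1/j$-neighbourhood of $\Phi(x_j)$ in $\widehat{\mathbb R}^N$ is open and connected. Removing the point or points at infinity leaves it connected. So $W_j$ is polygonally connected. Step 2 therefore produces sets $F_k$ and continuous fields $A_k:F_k\to\mathbb R^N$ that satisfy (8) with $\rho$ in place of $d_w$.

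Proposition 4 requires no uniform bound on the fields. Apply it with $P_k=A_k$, $U=U_n$ and $\varepsilon=4^{-n}$. We obtain a Fréchet differentiable $f_n$ with $\nabla f_n=p$ on $F$. The two inclusions at the end of Step 3 are proved exactly as before, and give $\partial_Lf_n=\Phi\cap\mathbb R^N$ on $F$.

The balls $U_n$ are disjoint and accumulate only at $0$. Hence $f=\sum_nf_n$ is compactly supported and differentiable off $0$. It is also differentiable at $0$, since $|f(x)|\le2|x|^2$. This function realizes all the required pairs. ∎

### Two limits of the results

**The convex map $\Psi$ cannot simply be omitted from Theorem C.** In $\mathbb R^2$, take Koch snowflake curves $J_n$ that bound disjoint closed topological discs $D_n\not\ni0$ shrinking to $0$. The set $F=\{0\}\cup\bigcup_nJ_n$ is compact and purely unrectifiable. Let $p$ map each $J_n$ homeomorphically onto the unit circle $S^1$, and let $p(0)\in S^1$. Put $\Phi=\{p\}$ on $\bigcup_nJ_n$ and $\Phi(0)=S^1$. Then $\Phi$ is usc with continuum values, and $p$ is a Baire one selection.

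If $f$ were as in Theorem C, then $\nabla f$ would be continuous on each $D_n$. By the no-retraction theorem it would vanish somewhere in $D_n$. This would give $0\in\partial_Lf(0)=S^1$, which is false.

**For $M\ge2$, connectedness is not necessary.** The map $t\mapsto t^2(\cos\frac1t,\sin\frac1t)$, extended by $0$ at $0$, has $\partial_Lf(0)=S^1\cup\{0\}$. Thus, for vector-valued maps on $\mathbb R^N$, Theorem A realizes all possible Clarke Jacobians in $C$ and all connected Bouligand Jacobians in $C$. We do not classify the disconnected ones.
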